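\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
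\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lsup}[2]{{}^{#1}\!#2}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Change of group for moduli stacks of generalized $\varphi$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\to G$ be a homomorphism of flat affine group schemes of finite type over a $p$-adic integer ring, and let $N$ be the kernel of its geometric special fibre. We show that the morphism of Emerton--Gee stacks $\cX_H\to\cX_G$ is relatively representable by algebraic stacks \emph{if and only if} $N$ contains no nontrivial torus, and that it is then of finite presentation. For the stacks of \'etale $\varphi$-modules the criterion is that $N$ be \'etale, with finite presentation exactly when its order is prime to $p$. The Frobenius lift $\varphi$ is arbitrary: no height theory is assumed.

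In particular $\cX_P\to\cX_M$ is representable by algebraic stacks of finite presentation for a parabolic $P$ with Levi quotient $M$. We also show that every closed embedding of groups induces a quasi-projective morphism, which is affine for an embedding of an $L$-group in $\GL_d$. This improves the representability theorem of \cite{Lin}, and answers questions raised there and in \cite{Min}.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field, and let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. By an \emph{$\cO$-group} we mean a flat affine group scheme of finite type over $\cO$. An $\cO$-group $G$ has an Emerton--Gee stack $\cX_G=\cX_{F,G}$ of \'etale $(\varphi,\Gamma)$-modules with $G$-structure. For a finite field $k$ and any continuous lift $\varphi$ of Frobenius to $W_a(k)\ls u$, it also has a stack $\cR_G=\cR_G^\varphi$ of \'etale $\varphi$-modules with $G$-structure. We view both as stacks over $\Lambda:=\cO/p^a$, where $a\ge1$ is arbitrary. Our main result is the following classification.

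\begin{thm}[Theorems \ref{thm:X}, \ref{thm:R}, \ref{thm:schemes}]
\label{thm:main}
Let $f:H\to G$ be a homomorphism of $\cO$-groups, and let $N$ be the scheme-theoretic kernel of $H_{\bar\F}\to G_{\bar\F}$.

(1) The morphism $\cX_H\to\cX_G$ is relatively representable by algebraic stacks if and only if $N$ contains no copy of $\G_m$. In that case it is of finite presentation.

(2) The morphism $\cR_H\to\cR_G$ is relatively representable by algebraic stacks if and only if $N$ is \'etale. In that case it is locally of finite presentation, and it is of finite presentation if and only if $p\nmid\#N$.

(3) Either morphism is relatively representable by algebraic spaces if and only if $N=1$. In that case it is relatively representable by quasi-projective schemes of finite presentation.

(4) If $N=1$, either morphism is affine (resp.\ quasi-affine) if and only if $G_\F/H_\F$ is affine (resp.\ quasi-affine).
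\end{thm}

\begin{remark}
(1) Relative representability is tested by base change to affine schemes. As the criteria do not involve $a$, the theorem holds over $\spf\cO$ too.

(2) The closest earlier result is the main theorem of Lin \cite{Lin}. For an embedding $\lsup LG\to\GL_d$ of the $L$-group of a reductive group, Lin proves representability by algebraic stacks of finite presentation, for $\cX$, and for $\cR^\varphi$ when $\varphi$ admits a height theory. For a parabolic $\lsup LP$, Lin obtains an Ind-presentation of $\cX_{\lsup LP}$, and the representability of $\cX_{\lsup LP}\to\cX_{\lsup LM}$ is left open at the end of \cite[\S5]{Lin}. Corollary \ref{cor:L} shows that the former morphisms are affine, for every $\varphi$, and settles the latter question. We have nothing to add to Lin's Shapiro isomorphism.

(3) Min \cite{Min} proves that $\cX_G$ is a formal algebraic stack for every flat affine $G$ of finite type over $\Z_p$. His introduction raises the question of whether $\cX_G\to\cX_{\GL_d}$ is representable by schemes, which part (3) of the theorem answers. Our use of Broshi's theorem in Section \ref{sec:sections} follows Min. For $(\varphi,\Gamma)$-modules over the Robba ring, Mikami \cite[\S4]{Mik26} shows that a closed embedding in $\GL_d$ gives a morphism representable by separated rigid spaces.

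(4) The only representability results for these stacks that we assume are those of Emerton--Gee for $\GL_d$, recalled in Theorem \ref{thm:EG}.
\end{remark}

Here are some instances, with $P$ a proper parabolic of a connected reductive group $G$.

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Homomorphism} & \textbf{On $\cX$} & \textbf{On $\cR$}\\
\midrule
$\lsup LG\hookrightarrow\GL_d$ & affine & affine\\
$P\hookrightarrow G$ & quasi-projective & quasi-projective\\
$\Z/p\to1$ & algebraic, finitely presented & algebraic, not quasi-compact\\
$\SL_p\to\PGL_p$ & algebraic, finitely presented & not algebraic\\
$P\to M$ & algebraic, finitely presented & not algebraic\\
$\G_m\to1$ & not algebraic & not algebraic\\
\bottomrule
\end{tabular}
\end{center}

There are two obstacles to Theorem \ref{thm:main}. The affine Grassmannian of a non-reductive group need not be Ind-proper, so the Kisin resolutions used in \cite{PR09,EG21,Lin} are not available. Moreover, to see that a formal stack is algebraic one has to bound all of its nilpotent thickenings at once. We deal with both by filtering the stacks by \emph{depth}, that is, by the largest upper ramification break of the Galois representation. Depth does not depend on an embedding of the group, and its behaviour under $f$ is a question about finite groups.

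\begin{thm}[Theorem \ref{thm:depth}]
Let $G$ be an $\cO$-group and let $\cZ$ be $\cR$ or $\cX$. For each real $s\ge0$ there is a closed substack $\cZ_G^{\le s}\subset\cZ_G$, algebraic and of finite presentation over $\Lambda$, whose points with values in finite local rings are exactly those of depth at most $s$. We have $\varinjlim_s\cZ_G^{\le s}=\cZ_G$.
\end{thm}

That a bound on height gives a bound on ramification goes back to Fontaine \cite{Fon85}; see \cite{Car13} for \'etale $\varphi$-modules. We need the converse, in a form that is uniform in the coefficient ring (Propositions \ref{prop:bounded} and \ref{prop:radius}). To make depth a closed condition we read it off from the radius of convergence of a Taylor series. This idea is borrowed from the theory of $p$-adic differential equations (Christol--Mebkhout, Matsuda, Tsuzuki; see \cite{Ked05}).

The hypothesis of a height theory is removed by a version of the familiar fact that unit $F$-crystals do not depend on the lift of Frobenius.

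\begin{thm}[Theorem \ref{thm:frob}]
The stack $\cR_G^\varphi$ is independent of $\varphi$, functorially in $G$.
\end{thm}

\section{Frobenius lifts: examples and first reductions}

Put $E=k\ls u$, $\A^+=W_a(k)\ps u$ and $\A=\A^+[1/u]$. For a $\Z/p^a$-algebra $A$ put $\A_A^+=(W(k)\otimes_{\Z_p}A)\ps u$ and $\A_A=\A_A^+[1/u]$.

\begin{exam}[Kummer]
The \emph{standard Frobenius} of $\A$ acts on $W_a(k)$ by the Witt vector Frobenius and sends $u$ to $u^p$. It is the one attached to a Kummer tower over $F$.
\end{exam}

\begin{exam}[Cyclotomic]
\label{ex:cyc}
Let $F_\infty/F$ be the cyclotomic $\Z_p$-extension, with group $\Gamma$, residue field $k$ and field of norms $E$, so that $\Gal_E=\Gal_{F_\infty}$. The period ring $\A_F/p^a\cong\A$ carries commuting continuous actions of $\varphi$ and $\Gamma$, which extend to $\A_A$ (see \cite[\S\S2.1--2.2]{EG23}). They need not preserve $\A^+$.
\end{exam}

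\begin{dfn}
A \emph{generalized Frobenius} is a continuous ring endomorphism $\varphi$ of $\A$ lifting the $p$-th power map of $E$.
\end{dfn}

We will often use that, in a $\Z/p^a$-algebra, $x\equiv y \bmod p$ implies $x^{p^{a-1}}=y^{p^{a-1}}$. In particular
\[
v:=u^{p^{a-1}}\quad\text{satisfies}\quad\varphi(v)=v^p .
\]
So $\varphi$ restricts to the standard Frobenius of $\A_0:=W_a(k)\ls v$. Define $\A_{0,A}^+$ and $\A_{0,A}$ as above, with $v$ in place of $u$. Then $\A_A=\A\otimes_{\A_0}\A_{0,A}$, and this gives the continuous $A$-linear extension of $\varphi$ to $\A_A$.

\subsection{The moduli stacks}
An \emph{\'etale $\varphi$-module} over $A$ is a finitely generated $\A_A$-module $M$ with an isomorphism $\varphi^*M\cong M$. Projective modules are always taken to have constant rank, and representations of group schemes are on finite free modules.

For a $\Lambda$-algebra $A$, the groupoid $\cR_G(A)$ consists of the fppf $G$-torsors $T$ over $\A_A$ with an isomorphism $\varphi^*T\cong T$. Equivalently \cite{Bro13}, it consists of the exact tensor functors $W\mapsto T(W)$ from representations of $G$ to projective \'etale $\varphi$-modules. In the setting of Example \ref{ex:cyc}, an object of $\cX_G(A)$ has in addition a semilinear action of $\Gamma$ that commutes with $\varphi$ and is continuous on every $T(W)$. We abbreviate $\cR_{\GL_d}$ and $\cX_{\GL_d}$ to $\cR_d$ and $\cX_d$.

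To treat both cases together, we let $(\cZ,\Gal)$ denote $(\cR,\Gal_E)$ or $(\cX,\Gal_F)$. Accordingly, \emph{invariant} means fixed by $\varphi$, or fixed by $\varphi$ and $\Gamma$.

\begin{remark}
\label{rem:cont}
Let $R$ be $\cO$ or $\F$, let $A$ be an $R$-algebra, and let $G_R\subset\GL(V)$ be a closed embedding. It is enough to check continuity on $T(V)$. Indeed, a representation $W$ of $G_R$ is a saturated subrepresentation of a power of the coordinate ring of $G_R$. So it is a quotient of a saturated subrepresentation of a finite sum of representations $V^{\otimes i}\otimes V^{\vee\otimes j}$. After applying $T$ the inclusion and the quotient map are split as maps of modules, so continuity passes to $T(W)$.
\end{remark}

\begin{thm}[Emerton--Gee {\cite[\S5.4]{EG21}, \cite[\S\S3.1, 3.2, 5.5]{EG23}}]
\label{thm:EG}
(1) For the standard Frobenius, $\cR_d$ is a limit preserving stack whose diagonal is affine and of finite presentation. It is the inductive limit of a sequence of closed substacks that are algebraic and of finite presentation over $\Lambda$. Every morphism from an affine scheme to $\cR_d$ factors through one of these.

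(2) The stack $\cX_d$ is limit preserving. Over $\spf\cO$ it is a Noetherian formal algebraic stack.
\end{thm}

The very last assertion is used only in Corollary \ref{cor:noeth}.

\subsection{Finite points and depth}
\label{ss:finite}
A \emph{finite point} is a point with values in a finite local $\Lambda$-algebra. We use the following elementary facts freely.
\begin{itemize}
\item A finite type $\Lambda$-algebra $A$ embeds in the product of its finite local quotients. Hence inclusions between closed subschemes of $\spec A$ can be tested on finite points.
\item The vanishing of an element of a finite projective $\A_A$-module after base change is a closed condition on $\spec A$: embed the module as a summand of a free one and take coefficients.
\item A morphism of finitely presented algebraic spaces over $\Lambda$ that is bijective on finite points is an isomorphism. Indeed it is \'etale, and bijective on $\bar\F$-points.
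\end{itemize}

For a finite Galois extension $L/E$, let $S_L$ be the finite \'etale $\A$-algebra lifting $L$, with its unique Frobenius lift extending $\varphi$. Fontaine's functor $D(V)=(S_L\otimes V)^{\Gal_E}$, where $L$ is any such extension splitting $V|_{\Gal_E}$, is an exact tensor equivalence \cite{Fon90}. For a finite ring $B$ it takes finite $B$-modules with continuous action of $\Gal$ to \'etale $\varphi$-modules, resp.\ $(\varphi,\Gamma)$-modules, over $B$. It respects projectivity, and $S_L\otimes_\A D(V)=S_L\otimes V$.

A finite point $x\in\cZ_G(B)$ is therefore a $G$-torsor over $B$ with a continuous action of $\Gal$. The torsor becomes trivial over a finite flat local extension $B'$ of $B$, and we get a homomorphism $\rho_x:\Gal\to G(B')$.

\begin{dfn}
Let $\Gal^t$ be the ramification groups in the upper numbering of \cite{Se79}. The \emph{depth} $\dep\rho$ of a continuous homomorphism from $\Gal$ to a finite group is the least $s\ge0$ such that $\rho(\Gal^t)=1$ for all $t>s$. This defines the depth of a finite Galois extension and of a finite Galois module. The depth of a finite point $x$ is $\dep\rho_x$, which does not depend on the trivialization.
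\end{dfn}

\subsection{Independence of the Frobenius}

\begin{thm}
\label{thm:frob}
Let $\varphi$ be a generalized Frobenius. Base change along $\iota:\A_{0,A}\to\A_A$ is an equivalence on \'etale $\varphi$-modules, and on $G$-torsors with Frobenius structure. Thus $\cR_G^\varphi$ is isomorphic to the corresponding stack for the standard Frobenius. The isomorphism is functorial in $G$ and preserves the depth of finite points.
\end{thm}

\begin{proof}
Since $E^{p^{a-1}}=k\ls v$, we have $\varphi^{a-1}(\A)\subset\A_0+p\A$. By induction $\varphi^{j(a-1)}(\A)\subset\A_0+p^j\A$. So for $m=a(a-1)$ we can write $\varphi^m=\iota\jmath$ with $\jmath:\A_A\to\A_{0,A}$. Both $\iota$ and $\jmath$ commute with $\varphi$, and $\jmath\iota=\varphi^m$ on $\A_{0,A}$. On objects equipped with an isomorphism $\varphi^*T\cong T$, the functor $\varphi^*$ is isomorphic to the identity. Hence $\iota^*$ and $\jmath^*$ are quasi-inverse.

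For $L/E$ finite Galois, put $L_0=L^{p^{a-1}}$. Then $S_L=\A\otimes_{\A_0}S_{L_0}$, so $\iota^*$ is compatible with Fontaine's functor. The $p^{a-1}$-th power map $L\to L_0$ is an equivariant isomorphism of local fields, so it respects the ramification filtrations.
\end{proof}

In particular Theorem \ref{thm:EG}(1) holds for every $\varphi$.

Suppose that $\varphi$ is standard. Then $\A_A$ is free over $\varphi^n(\A_A)$ on the $u^j$ with $0\le j<p^n$. So each element of an \'etale $\varphi$-module $M$ is uniquely of the form
\[
x=\sum_{0\le j<p^n}u^j\varphi^n(\tau_{n,j}x),\qquad \tau_{n,j}x\in M,
\]
and $\tau_{n,j}(\varphi^n(\xi)x)=\xi\tau_{n,j}(x)$ for $\xi\in\A_A$. These operators are variants of Fontaine's $\psi$. If $M$ is projective and $\ell\in M^\vee$, then
\begin{equation}
\label{eq:tau}
\ell(\varphi^nx)=\sum_{0\le j<p^n}u^j\varphi^n\bigl((\tau_{n,j}\ell)(x)\bigr).
\end{equation}

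\section{Invariant sections of quasi-affine schemes}
\label{sec:sections}

In this section $A$ is a finite type $\Lambda$-algebra. An element of a projective module is \emph{unimodular} if some linear form takes the value $1$ on it.

\begin{lem}
\label{lem:unimodular}
Let $M$ be a projective \'etale $\varphi$-module over $A$. The functor $B\mapsto M_B^{\varphi=1}$ on all $A$-algebras is represented by an affine $A$-scheme $\bV(M)$ of finite type. The subfunctor of unimodular elements is the open complement of the zero section.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is standard. By Theorem \ref{thm:EG}, the automorphisms of $M\oplus\A_A$ form an affine scheme of finite type. Those that are the identity on $M$ and on the quotient by $M$ form a closed subscheme, which is $\bV(M)$.

Replace $A$ by the coordinate ring of $\bV(M)$, and let $w\in M$ be the universal element. The ideal $I=\{\ell(w):\ell\in M^\vee\}$ of $\A_A$ is stable under $\varphi$, and by \eqref{eq:tau} under every $\tau_{n,j}$. If $\xi=\sum\xi_iu^i\in I\cap\A_A^+$, then
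\[
\varphi^n\tau_{n,j}(\xi)=\sum_{i\ge0}\xi_{j+ip^n}u^{ip^n}\longrightarrow\xi_j\qquad(n\to\infty).
\]
Ideals of the Noetherian $u$-adically complete ring $\A_A^+$ are closed, so $\xi_j\in I$. Thus $I$ is generated by $I\cap(W(k)\otimes A)$. This ideal is Frobenius-stable, so by Galois descent $I=J\A_A$ for an ideal $J\subset A$. For any $A$-algebra $B$, it follows that $w_B=0$ if and only if $JB=0$, and that $w_B$ is unimodular if and only if $JB=B$.
\end{proof}

\begin{prop}
\label{prop:sections}
Let $R$ be $\cO$ or $\F$, suppose that $A$ is an $R$-algebra, and let $T\in\cZ_G(A)$. Let $U$ be a flat quasi-affine $R$-scheme of finite type with an action of $G_R$. The functor sending an $A$-algebra $B$ to the set of invariant sections of $T\times^GU$ over $\A_B$ is represented by a quasi-affine $A$-scheme of finite type. This scheme is affine if $U$ is.
\end{prop}

\begin{proof}
The ring of functions on $U$ is a union of representations of $G_R$. So it has a finitely generated stable subalgebra $C$ such that $U\to\spec C$ is an open immersion; we take $\spec C=U$ if $U$ is affine. Embed $\spec C$ equivariantly as a closed subscheme of a representation $W$. Let $Z$ be the reduced complement of $U$ in $\spec C$. The scheme-theoretic image of $G_R\times Z\to\spec C$ is a stable closed subscheme with the same support as $Z$. Choose subrepresentations of $\Sym W^\vee$ that generate the ideals of $\spec C$ and of this subscheme. They give equivariant polynomial maps $\alpha:W\to W_1$ and $\beta:W\to W_2$ to representations such that
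\[
U=\{w\in W:\ \alpha(w)=0,\ \beta(w)\text{ is unimodular}\}.
\]
The condition on $\beta$ is omitted when $U$ is affine.

Our functor is thus the subfunctor of $\bV(T(W))$ where $\alpha(w)=0$, where $\gamma w=w$ for all $\gamma\in\Gamma$ if $\cZ=\cX$, and where $\beta(w)$ is unimodular. The first two conditions are closed. The last is open by Lemma \ref{lem:unimodular}.
\end{proof}

If $H_R\to G_R$ is a closed embedding and $U=G_R/H_R$, invariant sections are the same as stable reductions of $T$ to $H$. By Remark \ref{rem:cont} the functor of invariant sections is then $\spec A\times_{\cZ_G}\cZ_H$. This holds whether or not $U$ is quasi-affine.

\begin{cor}
\label{cor:embed}
Every $\cO$-group $G$ has a closed embedding in some $\GL_d\times\G_m$ for which $\cZ_G\to\cZ_d\times\cZ_1$ is quasi-affine and of finite presentation. In particular $\cZ_G$ is a limit preserving stack.
\end{cor}

\begin{proof}
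By \cite[Theorem 1.1]{Bro13}, $G$ is the stabilizer in some $\GL_d$ of a saturated line $\cO w$ in a representation $W$. Let $\G_m$ act on $W$ by scalars. Then $G$ is the stabilizer of $w$ in $G'=\GL_d\times\G_m$. The quotient $G'/G$ is a flat algebraic space of finite type with a monomorphism to $W$, so it is quasi-affine by Zariski's main theorem (compare \cite[\S1]{PR08}). Since $\cZ_{G'}$ is limit preserving, Proposition \ref{prop:sections} gives the result.
\end{proof}

\section{Heights and Taylor expansions}
\label{sec:taylor}

In this section $\varphi$ is standard, $A$ is a finite type $\Z/p^a$-algebra, and $M$ is an \'etale $\varphi$-module over $A$.

\subsection{Lattices}
A \emph{lattice} is a finitely generated $\A_A^+$-submodule $\fM\subset M$ with $\fM[1/u]=M$. It need not be projective, even when $M$ is. Put
\[
\Phi\fM=\A_A^+\varphi(\fM)=\bigoplus_{0\le j<p}u^j\varphi(\fM).
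\]
The distance $\delta(\fM,\fN)$ between two lattices is the least $n\ge0$ such that $u^n\fM\subset\fN$ and $u^n\fN\subset\fM$. The \emph{height} of $\fM$ is $\delta(\fM,\Phi\fM)$.

\begin{lem}
\label{lem:lattice}
Let $\fM$ and $\fN$ be lattices in $M$ of heights at most $h$ and $h'$.

(1) We have $\delta(\fM,\fN)\le h+h'$.

(2) We have $\delta(\fM,\Phi^n\fM)\le hp^n$ and $\tau_{n,j}\fM\subset u^{-h}\fM$.

(3) The lattice generated by $\fM$ in a quotient or a base change of $M$ has height at most $h$. If $M$ is projective, so does $\fM^\vee=\{\ell\in M^\vee:\ell(\fM)\subset\A_A^+\}$.
\end{lem}

\begin{proof}
For $0\le j<p$, the direct sum decomposition shows that $u^{pn+j}\Phi\fM\subset\Phi\fN$ if and only if $u^n\fM\subset\fN$. So $\Phi$ multiplies distances by $p$. The triangle inequality gives $p\,\delta(\fM,\fN)\le\delta(\fM,\fN)+h+h'$, whence (1). It also gives $\delta(\fM,\Phi^n\fM)\le h(1+\dots+p^{n-1})\le hp^n$. So $\fM\subset\Phi^n(u^{-h}\fM)$, whence (2). The first part of (3) is clear. The second holds because $(\Phi\fM)^\vee=\Phi(\fM^\vee)$ by \eqref{eq:tau}.
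\end{proof}

The point of the next proposition is that $\cS$ does not depend on the length of the coefficient ring.

\begin{prop}
\label{prop:bounded}
For all $d$ and $h$ there is a closed substack $\cS\subset\cR_d$, algebraic and of finite presentation over $\Lambda$, that contains every finite point admitting a lattice of height at most $h$.
\end{prop}

\begin{proof}
Put $b=2hd$, fix $n$ with $p^n>b$, and put $r=dp^n$. Let $M\in\cR_d(B)$ with $(B,\fm)$ finite local, and let $\fM$ be a lattice of height at most $h$.

\emph{Step 1.} The image $\bar\fM$ of $\fM$ in $M/\fm M$ is free of rank $d$, because $\A^+_{B/\fm}$ is a product of discrete valuation rings. Lift a basis to $e_1,\dots,e_d\in\fM$; this is a basis of $M$. By Lemma \ref{lem:lattice}, the image of $\fM^\vee$ has distance at most $2h$ from $(\bar\fM)^\vee$. So there are $\ell_i\in\fM^\vee$ such that the matrix $X=(\ell_i(e_j))$ is congruent to the scalar $u^{2h}$ modulo $\fm$. By Weierstrass preparation, $\det X$ is a unit of $\A_B^+$ times a monic polynomial $P$ in $u$ of degree $b$. Then $PX^{-1}$ has entries in $\A_B^+$. Applying this matrix to $(\ell_i)$, we get $\ell_i'\in\fM^\vee$ with
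\[
Px=\sum_i\ell_i'(x)e_i\qquad(x\in M).
\]

\emph{Step 2.} Since $P$ is monic of degree $b<p^n$, we have $\tau_{n,b}(P\varphi^nx)=x$. Substitute $\varphi^nx$ in the last display, expand by \eqref{eq:tau}, and apply $\tau_{n,b}$. We get
\[
x=\sum_{i=1}^d\ \sum_{0\le j<p^n}(\tau_{n,j}\ell_i')(x)\cdot\tau_{n,b}(u^je_i).
\]
By Lemma \ref{lem:lattice}(2), this has the form $x=\sum_{\mu=1}^r\lambda_\mu(x)m_\mu$ with $\lambda_\mu\in u^{-h}\fM^\vee$ and $m_\mu\in u^{-h}\fM$.

\emph{Step 3.} Consider the $r\times r$ matrices
\[
\Pi=(\lambda_\mu(m_{\mu'})),\qquad Y=(\lambda_\mu(\varphi m_{\mu'})),\qquad Y'=((\varphi\lambda_\mu)(m_{\mu'})).
\]
Their entries lie in $u^{-(p+2)h}\A_B^+$. Both $\sum m_\mu\otimes\lambda_\mu$ and $\sum\varphi m_\mu\otimes\varphi\lambda_\mu$ are the identity of $M$. Therefore, with $t$ an indeterminate,
\[
\Pi^2=\Pi,\quad\det(1+t\Pi)=(1+t)^d,\quad\Pi Y=Y,\quad YY'=\Pi,\quad Y'Y=\varphi(\Pi).
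\]
The triples of matrices that satisfy this pole bound and these equations are the points of an affine $\Lambda$-scheme $\mathcal U$, which depends only on $d$ and $h$. For any such triple the image of $\Pi$ is projective of rank $d$, and $Y$ is an isomorphism from the image of $\varphi(\Pi)$ onto it, with inverse $\varphi(\Pi)Y'$. This defines a morphism $\mathcal U\to\cR_d$. Our point $M$ lifts to $\mathcal U(B)$, through the map $x\mapsto(\lambda_\mu(x))_\mu$. By Theorem \ref{thm:EG}(1), $\mathcal U\to\cR_d$ factors through a closed substack $\cS$ of the required kind.
\end{proof}

\subsection{Taylor expansions}
Define a ring homomorphism $\theta:\A_A\to\A_A\ps z$ by $\xi(u)\mapsto\xi(u(1+z))$. For $m\ge a-1$ we have $(1+z)^{p^m}\equiv1$ modulo $(p^a,z^{p^{m-a+1}})$. So $\theta$ is $\varphi^m(\A_A)$-linear modulo $z^{p^{m-a+1}}$. Since $M=\A_A\otimes_{\varphi^m}M$, the congruences
\begin{equation}
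\label{eq:theta}
\theta(\xi\varphi^mx)\equiv\theta(\xi)\varphi^mx\pmod{z^{p^{m-a+1}}},
\end{equation}
which are compatible as $m$ varies, define a $\theta$-semilinear map
\[
\theta=\sum_{n\ge0}z^n\partial_n:M\to M\ps z,\qquad\partial_0=\mathrm{id}.
\]
This map is functorial in $M$, commutes with tensor products and base change, and fixes $M^{\varphi=1}$. In particular it is a ring homomorphism on $S_L$ and on $L$.

For real $t$ we write $u^t$ for $u^{\lceil t\rceil}$. For $s\ge0$, let $M\{s\}$ be the set of series $\sum x_nz^n$ such that $x_n\in u^{-sn-c}\fM$ for some $c$ and all $n$. It does not depend on the lattice $\fM$, and it is a module over the ring $\A_A\{s\}$.

\begin{dfn}
We say that $M$ is \emph{$s$-convergent} if $\theta(M)\subset M\{s\}$.
\end{dfn}

Each $\partial_n$ preserves $u^i\A_A^+$. So if $\partial_nx\in u^{-sn-c}\fM$ for all $n$ and for $x$ in a set of generators of $\fM$, then semilinearity gives
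\begin{equation}
\label{eq:leibniz}
\partial_n(u^i\fM)\subset u^{i-sn-c}\fM\qquad(i\in\Z,\ n\ge0).
\end{equation}

\begin{lem}
\label{lem:converge}
If $M$ has a lattice $\fM$ of height $h$, then $M$ is $2hp^a$-convergent.
\end{lem}

\begin{proof}
For $n\ge1$, let $m$ be minimal with $p^{m-a+1}>n$. Then $p^m\le np^a$. By \eqref{eq:theta}, $\partial_n$ preserves every $u^i\Phi^m\fM$. Lemma \ref{lem:lattice}(2) now gives $\partial_n\fM\subset u^{-hp^m}\Phi^m\fM\subset u^{-2hp^m}\fM$.
\end{proof}

\begin{prop}
\label{prop:radius}
Let $s\ge0$ and put $c(s)=a\lceil p^a(s+1)\rceil+p^{a-1}$. Let $B$ be a finite $\Z/p^a$-algebra, let $V$ be a finite $B$-module with a continuous action of $\Gal_E$, and put $M=D(V)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ has depth at most $s$.
\item[(ii)] $M$ has a lattice $\fN$ of height at most $c(s)$ such that $\partial_n\fN\subset u^{-sn-c(s)}\fN$ for all $n$.
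\item[(iii)] $M$ is $s$-convergent.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be the splitting field of $V$, let $\Delta=\Gal(L/E)$, and let $S=S_L\cong D(\Z/p^a[\Delta])$.

(i)$\Rightarrow$(ii). Write $\cO_L=\cO_E[\bar y]$ and lift the minimal polynomial of $\bar y$ to a monic polynomial over $\A^+$. This gives a finite free $\A^+$-algebra $S^\circ=\A^+[y]$ with $S^\circ/p=\cO_L$ and $S^\circ[1/u]=S$. Put $\fS=\A^+[y^{p^{a-1}}]$. Since $\varphi(y)\equiv y^p \bmod p$, we have $\Phi\fS=\A^+[y^{p^a}]$.

The element $\eta=\bar y^{p^a}$ generates the separable extension $L/E$. By \cite[III, \S6]{Se79}, the product $\prod_{\sigma\ne1}(\eta-\sigma\eta)$ multiplies $\cO_L$ into $\cO_E[\eta]$. This product generates the $p^a$-th power of the different. So, with $c_1=\lceil p^a(s+1)\rceil$, Lemma \ref{lem:uniformizer}(3) gives $u^{c_1}S^\circ\subset\Phi\fS+pS^\circ$. Iterating $a$ times,
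\[
u^{ac_1}S^\circ\subset\Phi\fS\subset\fS\subset S^\circ .
\]
Thus $\fS$ is a lattice in $S$ of height at most $ac_1$.

By Lemma \ref{lem:uniformizer}(1), each $\theta(y^j)$ is congruent modulo $p$ to a series whose $n$-th coefficient lies in $u^{-sn-1}S^\circ$. Raising to the power $p^{a-1}$, we get
\[
\partial_n(y^{jp^{a-1}})\in u^{-sn-p^{a-1}}S^\circ\subset u^{-sn-c(s)}\fS .
\]
So $\fS$ satisfies (ii), by \eqref{eq:leibniz}. Finally, $V$ is a quotient of some $B[\Delta]^m$, so $M$ is a quotient of $(S\otimes B)^m$. Take for $\fN$ the image of $(\fS\otimes B)^m$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The set $L'=\{x\in L:\theta(x)\in L\{s\}\}$ is a $\Delta$-stable $E$-subalgebra of $L$, hence a Galois subextension. By Lemma \ref{lem:uniformizer}(2) it has depth at most $s$. By the first implication, $S_{L'}$ is contained in $S'=\{x\in S:\theta(x)\in S\{s\}\}$.

A lattice in $S$ induces a lattice in every subquotient. So an element of $S'\cap p^iS$ has its class in $p^iS/p^{i+1}S\cong L$ inside $L'$, for $i<a$. Therefore $S'\cap p^iS\subset S_{L'}+(S'\cap p^{i+1}S)$, and so $S'=S_{L'}$.

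Now $V$ embeds in some $\Z/p^a[\Delta]^m$, so $M$ embeds in $S^m$. By (iii) the image lies in $(S')^m=S_{L'}^m$. Hence $\Gal_{L'}$ acts trivially on $V$.
\end{proof}

\section{The depth filtration of $\cR_G$ and $\cX_G$}

\begin{thm}
\label{thm:depth}
Let $G$ be an $\cO$-group and let $s\ge0$. There is a unique closed substack $\cZ_G^{\le s}\subset\cZ_G$, algebraic and of finite presentation over $\Lambda$, whose finite points are those of depth at most $s$. It has affine diagonal. Every morphism from an affine scheme to $\cZ_G$ factors through some $\cZ_G^{\le s}$.
\end{thm}

Uniqueness follows from \S\ref{ss:finite}. For the same reason these substacks increase with $s$, and a homomorphism $H\to G$ maps $\cZ_H^{\le s}$ into $\cZ_G^{\le s}$.

It is enough to treat $\GL_d$. Indeed, in general we can then take the preimage of $\cZ_d^{\le s}\times\cZ_1^{\le s}$ under the morphism of Corollary \ref{cor:embed}. As the stacks are limit preserving, we may work throughout with finite type $\Lambda$-algebras $A$.

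\subsection{Proof for $\cR_d$}
\label{ss:Rd}
By Theorem \ref{thm:frob} we may assume that $\varphi$ is standard. Let $M\in\cR_d(A)$. Choose finitely many $e_i\in M$ and $\ell_i\in M^\vee$ with $\sum e_i\otimes\ell_i=\mathrm{id}$. Let $\fM$ be the lattice spanned by the $e_i$, let $h$ be its height, and choose $b$ such that all $\ell_i$ lie in $u^{-b}\fM^\vee$. Put $C=3c(s)+2h+b$. Let $J\subset A$ be the smallest ideal such that
\[
\ell_i(\partial_ne_j)\ \text{ maps into }\ u^{-sn-C}\A^+_{A/J}\qquad\text{for all }i,j,n.
\]
We claim that the following are equivalent for a finite type $A$-algebra $A'$:
\begin{enumerate}
\item[(a)] $JA'=0$;
\item[(b)] $M_{A'}$ is $s$-convergent;
\item[(c)] $M_B$ has depth at most $s$ for every finite local $A'$-algebra $B$.
\end{enumerate}
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{prop:radius}. Assume (c), and let $\fN\subset M_B$ be a lattice as in Proposition \ref{prop:radius}(ii). The lattice $\fM_B$ generated by $\fM$ has distance at most $h+c(s)$ from $\fN$, by Lemma \ref{lem:lattice}. So \eqref{eq:leibniz} gives $\partial_n\fM_B\subset u^{-sn-3c(s)-2h}\fM_B$. Thus $JB=0$ for all such $B$, which gives (a).

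The closed subschemes $\spec A/J$ are therefore compatible with base change, and define a closed substack $\cR_d^{\le s}$ with the required finite points. By Propositions \ref{prop:radius} and \ref{prop:bounded}, these points all lie in one closed substack $\cS$ that is algebraic and of finite presentation. Hence $\cR_d^{\le s}$ is a closed substack of $\cS$. Finally, every $M$ lies in some $\cR_d^{\le s}$ by Lemma \ref{lem:converge}.\qed

\subsection{The action of $\Gamma$ by Taylor series}
We now work in the setting of Example \ref{ex:cyc}. Let $\psi$ be the Herbrand function of $F_\infty/F$, and put
\[
s'=\psi(s),\qquad\Gamma^{s+}=\bigcup_{t>s}\Gamma^t .
\]
The subgroup $\Gamma^{s+}$ is open. By Theorem \ref{thm:frob}, an \'etale $\varphi$-module is canonically of the form $M=\A_A\otimes_{\A_{0,A}}M_0$. We apply Section \ref{sec:taylor} to $M_0$, with $v$ in place of $u$.

Put $i=\lfloor s'\rfloor+1$ and let $\gamma\in\Gamma^{s+}$. By Fact \ref{fact:norms}, $\gamma$ is trivial on $k$, and $\gamma(u)\equiv u(1+u^i\xi) \bmod p$ for some $\xi\in\A^+$. Hence
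\[
z_\gamma:=\frac{\gamma(v)}v-1=(1+u^i\xi)^{p^{a-1}}-1\ \in\ u\A^+\cap(v^i\A^++p\A^+).
\]
So $\gamma(v)/v$ is a unit of $\A^+$, and $z_\gamma^n\in v^{i(n-a+1)}\A^+$. As $i>s'$, every series in $M_0\{s'\}$ converges in $M$ at $z=z_\gamma$, uniformly in $\gamma$. This evaluation respects products, and it takes $\theta(\xi)$ to $\gamma(\xi)$ for $\xi\in\A_{0,A}$. If $M_0$ is $s'$-convergent, we therefore get a $\gamma$-semilinear operator on $M$:
\[
\Theta_\gamma(\xi x)=\gamma(\xi)\sum_{n\ge0}z_\gamma^n\,\partial_nx\qquad(\xi\in\A_A,\ x\in M_0).
\]
It is functorial in $M$, commutes with tensor products and base change, and fixes $M^{\varphi=1}=M_0^{\varphi=1}$. By uniform convergence, $(\gamma,x)\mapsto\Theta_\gamma x$ is continuous.

\begin{lem}
\label{lem:Theta}
Let $V$ be a finite $\Z/p^a$-module with a continuous action of $\Gal_F$ whose restriction to $\Gal_E$ has depth at most $s'$, and put $M=D(V)$. Let $t>s$, and let $g\in\Gal_F^t$ have image $\gamma\in\Gamma$. Then $\Theta_\gamma$ commutes with $\varphi$ on $M$. Moreover, $g$ acts trivially on $V$ if and only if $\gamma=\Theta_\gamma$ on $M$.
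\end{lem}

\begin{proof}
Let $F'$ be the splitting field of $V$ and let $L$ be the field of norms of $F'F_\infty$. Then $L/E$ has depth $s_0\le s'$, so $\Theta_\gamma$ is defined on $S_L$ and on $M$ by Proposition \ref{prop:radius}. We claim that $\Theta_\gamma=g$ on $S_L$.

Both are ring endomorphisms extending $\gamma$, and $S_L$ is \'etale over $\A$. So it is enough to compare them on $L$, where they differ by some $\sigma\in\Gal(L/E)$. Both are trivial on the residue field. With the notation of Appendix \ref{app}, put $i_0=\psi_{L/E}(s_0)$. Fact \ref{fact:norms}(3) gives $i_L(g)>i_0$.

To estimate $\Theta_\gamma$, let $\pi$ be a uniformizer of $L$ and apply Lemma \ref{lem:uniformizer}(1) to the extension $L^{p^{a-1}}/k\ls v$ and its uniformizer $\pi^{p^{a-1}}$. We get
\[
(\Theta_\gamma\pi/\pi-1)^{p^{a-1}}=\alpha\,\omega(\bar z_\gamma/\beta).
\]
For the valuation in which $v$ has value $1$, the elements $\alpha$ and $\beta$ have values $i_0/e(L/E)$ and $s_0$, and $\bar z_\gamma$ has value at least $i>s_0$. Hence $i_L(\Theta_\gamma)>i_0$. It follows that $i_L(\sigma)>i_0$, so $\sigma=1$, as claimed.

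Now consider the isomorphism of \'etale $\varphi$-modules $S_L\otimes_\A M\cong S_L\otimes V$. By functoriality of $\Theta_\gamma$, it carries $g\otimes\Theta_\gamma$ to $g\otimes1$, which commutes with $\varphi$. By the definition of $D(V)$, it carries $g\otimes\gamma$ to $g\otimes g$. Both assertions follow by faithful flatness.
\end{proof}

\subsection{Proof for $\cX_d$}
Define $\cX_d^{\le s}$ by two conditions: the underlying $\varphi$-module lies in $\cR_d^{\le s'}$, and $\gamma=\Theta_\gamma$ for all $\gamma\in\Gamma^{s+}$. The second makes sense by \S\ref{ss:Rd}(b). It is closed, since it says that the semilinear operators $\gamma-\Theta_\gamma$ kill a set of generators. The group $\Gal_F^t$ surjects onto $\Gamma^t$. So by Fact \ref{fact:norms}(2) and Lemma \ref{lem:Theta}, the finite points of $\cX_d^{\le s}$ are those of depth at most $s$.

\emph{Algebraicity.} Let $\gamma_0$ be a topological generator of $\Gamma$. Consider the stack of $M\in\cR_d^{\le s'}$ equipped with an isomorphism of $\varphi$-modules $\gamma_0^*M\cong M$, that is, with a semilinear action of $\gamma_0^\Z$. By Theorem \ref{thm:EG}(1) it is affine and of finite presentation over $\cR_d^{\le s'}$. Let $\cW$ be the closed substack where every $\gamma\in\gamma_0^\Z\cap\Gamma^{s+}$ acts by $\Theta_\gamma$.

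The morphism $\cX_d^{\le s}\to\cW$ is fully faithful because $\gamma_0^\Z$ is dense. Given $M\in\cW(A)$, continuity and density show that the $\Theta_\gamma$ define a continuous action of $\Gamma^{s+}$ commuting with $\varphi$ and $\gamma_0$. Together with $\gamma_0$ they give a continuous action of $\Gamma=\gamma_0^\Z\,\Gamma^{s+}$. So $\cX_d^{\le s}=\cW$, which is algebraic and of finite presentation, with affine diagonal.

\emph{Exhaustion.} Let $M\in\cX_d(A)$ and choose $s$ such that $M_0$ is $s'$-convergent. For $\gamma\in\Gamma^{s+}$, the $\gamma$-semilinear operator $\nabla=\gamma-\Theta_\gamma$ commutes with $\varphi$; this can be checked at finite points, where it is part of Lemma \ref{lem:Theta}. Let $\fM_0\subset M_0$ be a lattice, of height $h$, and put $\fM=\A_A^+\fM_0$. Since $\fM$ is finite over $\A_{0,A}^+$, there is $b\ge0$ with $\varphi(\fM)\subset v^{-b}\fM$. Note that $\gamma(v^j\A_{0,A}^+)\subset v^j\A_A^+$ for all $j$. So if $\nabla\fM_0\subset v^n\fM$, then
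\[
\nabla\fM_0\subset\nabla(v^{-h}\Phi\fM_0)\subset v^{-h}\A_A^+\varphi(v^n\fM)\subset v^{pn-h-b}\fM .
\]
If $n>h+b$, iterating gives $\nabla=0$. By continuity, applied to generators of $\fM_0$, we have $\nabla\fM_0\subset v^{h+b+1}\fM$ for all $\gamma$ near $1$. Hence $M\in\cX_d^{\le s}(A)$ after increasing $s$. This completes the proof of Theorem \ref{thm:depth}.\qed

\section{Representability for change of group}
\label{sec:change}

Let $f:H\to G$ be a homomorphism of $\cO$-groups. Let $K$ be its kernel, which need not be flat, so that $N=K_{\bar\F}$. Since $\cZ_G$ is limit preserving, it is enough to study
\[
\cY=\spec A\times_{\cZ_G}\cZ_H
\]
for a finite type $\Lambda$-algebra $A$ and an object $T\in\cZ_G^{\le s}(A)$. For $t\ge s$ put
\[
\cY^t=\spec A\times_{\cZ_G^{\le t}}\cZ_H^{\le t}.
\]
By Theorem \ref{thm:depth}, these are closed substacks of $\cY$, algebraic and of finite presentation over $A$, and $\cY=\varinjlim\cY^t$. A finite point of $\cY$ gives a homomorphism $\rho:\Gal\to H(B)$, with $B$ finite local, such that
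\begin{equation}
\label{eq:kernel}
\rho(\Gal^t)\subset K(B)\qquad(t>s).
\end{equation}
These subgroups are $p$-groups, as $t>0$. If all the homomorphisms $\rho$ have depth at most $t$, then $\cY=\cY^t$.

For the converse statements we use the fibre $\cY_0$ over the trivial object of $\cZ_G(\F)$. Every continuous homomorphism $\Gal\to K(B)$, with $B$ a finite local $\F$-algebra, defines a point of $\cY_0(B)$.

\begin{lem}
\label{lem:necessary}
Suppose that $\cY_0$ is algebraic. Then those homomorphisms $\Gal\to K(B)$ that are trivial modulo the maximal ideal have depth bounded independently of $B$. If $\cY_0$ is also quasi-compact, the same holds for all the homomorphisms $\Gal\to K(B)$.
\end{lem}

\begin{proof}
A quasi-compact open substack of $\cY_0$ has a smooth affine cover, so it lies in some $\cY_0^t$. Apply this to a neighbourhood of the trivial point, and to $\cY_0$.
\end{proof}

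\subsection{The Emerton--Gee stacks}
The \emph{elementary length} of a finite $p$-group is the least length of a subnormal series with elementary abelian quotients. It is subadditive in extensions, and does not increase on passing to subgroups. Lemma \ref{lem:frattini} bounds depth in terms of it. The next lemma needs some care because $K$ may be non-reduced.

\begin{lem}
\label{lem:length}
Suppose that $N$ contains no copy of $\G_m$, and let $r\ge1$. There is an integer $l$ with the following property. If $B$ is a finite local $\Lambda$-algebra generated by $r$ elements, then every $p$-subgroup of $K(B)$ has elementary length at most $l$.
\end{lem}

\begin{proof}
Choose a power $q$ of $p$ such that $x^q=0$ for every nilpotent function $x$ on $K_\Lambda$. In particular $\varpi^q=0$ in $\Lambda$. Let $I\subset B$ be the ideal generated by all $x$ with $x^q=0$; it contains $\varpi$. Then $K(B)$ maps to $K_0(B/I)$, where $K_0=(K_\F)_{\mathrm{red}}$.

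We claim that $I^{rq^2}=0$. We first show that any proper ideal $\fa$ of a regular local $\F_p$-algebra of dimension $r$ satisfies
\begin{equation}
\label{eq:BS}
\fa^{rq}\subset\fa^{[q]}:=(x^q:x\in\fa).
\end{equation}
After a faithfully flat extension making the residue field infinite, $\fa$ is integral over an ideal $\fb\subset\fa$ with $r$ generators. The Brian\c{c}on--Skoda theorem for regular rings \cite{LS81} says that the integral closure of $\fb^{n+r-1}$ lies in $\fb^n$. Taking $n=r(q-1)+1$, we get $\fa^{rq}\subset\fb^{r(q-1)+1}\subset\fb^{[q]}$, which proves \eqref{eq:BS}. Now $B/\varpi$ is a quotient of a local ring of $\F[x_1,\dots,x_r]$ at a maximal ideal. Apply \eqref{eq:BS} to the ideal generated by lifts of the given generators of $I$. We get $I^{rq}\subset\varpi B$, and the claim follows.

Embed $H$ in a general linear group and filter by congruence modulo the powers of $I$. As $p\in I$, this shows that the kernel of $H(B)\to H(B/I)$ has elementary length at most $rq^2$.

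Since $\F$ is perfect, $K_0$ is a smooth affine group. Its identity component $K_0^\circ$ has no nontrivial torus over $\bar\F$, so it is unipotent, and embeds in the upper unitriangular matrices of some size $n_0$. Hence $K_0^\circ(B/I)$ has elementary length at most $n_0$. Its index in $K_0(B/I)$ is at most $n_1=\#\pi_0(N)$, because $B/I$ is local. Take $l=rq^2+n_0+n_1$.
\end{proof}

\begin{thm}
\label{thm:X}
If $N$ contains no copy of $\G_m$, then $\cX_H\to\cX_G$ is relatively representable by algebraic stacks of finite presentation. Otherwise it is not relatively representable by algebraic stacks.
\end{thm}

\begin{proof}
Suppose that $N$ contains no $\G_m$, and let $\rho:\Gal_F\to H(B)$ come from a finite point of $\cY$. The group $\Gal_F$ is topologically finitely generated \cite[Theorem 7.4.1]{NSW}. Replace $B$ by the subalgebra generated by the coordinates of the images of a fixed finite set of topological generators. Then $B$ is generated by $r$ elements, where $r$ depends only on $F$ and $H$. By \eqref{eq:kernel} and Lemma \ref{lem:length}, $\rho(\Gal_F^t)$ has elementary length at most $l$ for all $t>s$. Lemma \ref{lem:frattini} gives
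\[
\dep\rho\le t_0:=s+l\,\frac{pe_F}{p-1},
\]
where $e_F$ is the absolute ramification index of $F$. So $\cY=\cY^{t_0}$.

Suppose instead that $\G_m\subset K_{\F'}$ for a finite extension $\F'/\F$. Consider the characters
\[
\Gal_F\to\Gamma\to(\F'[x]/x^n)^\times,\qquad\gamma_0\mapsto1+x .
\]
They are trivial modulo $x$. Their depths are unbounded, because every $\Gamma^t$ is nontrivial and $\Gamma\to\F'\ps x^\times$ is injective. By Lemma \ref{lem:necessary}, $\cY_0$ is not algebraic.
\end{proof}

\subsection{The stacks of $\varphi$-modules}

\begin{thm}
\label{thm:R}
The morphism $\cR_H\to\cR_G$ is relatively representable by algebraic stacks if and only if $N$ is \'etale. In that case its fibres are disjoint unions of algebraic stacks of finite presentation, and it is of finite presentation if and only if $p\nmid\#N$.
\end{thm}

\begin{proof}
Suppose that $N$ is \'etale. Then $K_\Lambda$ is unramified over $\Lambda$, so $K(B)\to K(B/\fm)$ is injective for every finite local $(B,\fm)$. By \eqref{eq:kernel}, a finite point of $\cY$ lies in $\cY^t$ as soon as its reduction does. So for $s\le t\le t'$ the closed immersion $\cY^t\to\cY^{t'}$ is also open. Therefore
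\[
\cY=\cY^s\sqcup\coprod_{n\ge0}\bigl(\cY^{s+n+1}\smallsetminus\cY^{s+n}\bigr).
\]
If $p\nmid\#N$, the $p$-groups in \eqref{eq:kernel} are trivial, and $\cY=\cY^s$.

For the converses, recall that the Artin--Schreier equations $x^p-x=u^{-n}$, with $p\nmid n$, give characters $\Gal_E\to\Z/p$ of arbitrarily large depth $n$. If $N$ is not \'etale, then
\[
\Lie K_\F=\ker\bigl(K(\F[\varepsilon]/\varepsilon^2)\to K(\F)\bigr)
\]
contains $\Z/p$, and $\cY_0$ is not algebraic by Lemma \ref{lem:necessary}. If $N$ is \'etale and $p\mid\#N$, then $K(\F')$ contains $\Z/p$ for some finite field $\F'$, and $\cY_0$ is not quasi-compact by the same lemma.
\end{proof}

\subsection{Representability by schemes}

\begin{thm}
\label{thm:schemes}
The morphism $\cZ_H\to\cZ_G$ is relatively representable by algebraic spaces if and only if $N=1$. In that case it is relatively representable by quasi-projective schemes of finite presentation, and it is affine (resp.\ quasi-affine) if and only if $G_\F/H_\F$ is.
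\end{thm}

\begin{proof}
For a finite local $\F$-algebra $B$, the trivial point of $\cY_0(B)$ has automorphism group $K(B)$. So $N=1$ is necessary. Assume from now on that $N=1$. Then $K_\Lambda$ is trivial, so $\cY$ has trivial stabilizers. By Theorems \ref{thm:X} and \ref{thm:R}, it is an algebraic space of finite presentation over $A$.

\emph{Step 1: reduction modulo $\varpi$.} Being a scheme, being affine and being quasi-affine are insensitive to nilpotent thickenings. So is quasi-projectivity, for finite type $A$-schemes. Indeed, the obstruction to lifting a line bundle across a square-zero ideal is additive, and lies in a group killed by $p^a$. So a power of an ample line bundle lifts, and the lift is ample. We may therefore assume that $A$ is an $\F$-algebra. The homomorphism $H_\F\to G_\F$ is a closed embedding, and $\cY$ is the functor of invariant sections of $T\times^G(G_\F/H_\F)$.

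\emph{Step 2: affineness.} If $G_\F/H_\F$ is affine or quasi-affine, so is $\cY$, by Proposition \ref{prop:sections}. Conversely, constant sections define a morphism $G_\F/H_\F\to\cY_0$. A finite point in $\cY_0(B)$ is a reduction to $H$ of the trivial $G$-torsor over $B$, and the action of $\Gal$ on it is necessarily trivial. So this morphism is bijective on finite points, and hence an isomorphism.

\emph{Step 3: reduction to lines.} By Chevalley's theorem, $H_\F$ is the stabilizer of a line in a representation $W$ of $G_\F$. So $\cY$ has a monomorphism to the functor $\cP$ of $\varphi$-stable line subbundles of $M=T(W)$. Now $\cP$ is a fibre of $\cR_Q\to\cR_{\GL_n}$, where $n=\dim W$ and $Q\subset\GL_n$ is the stabilizer of a line. So it too is an algebraic space of finite presentation, and $\cY\to\cP$ is quasi-affine by Zariski's main theorem. It remains to show that $\cP$ is quasi-projective.

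Let $\cP^0\subset\cP$ be the closed subspace where the line lies in $\cR_1^{\le0}$. Characters with values in $\bar\F^\times$ are tame, so $\cP$ is a nilpotent thickening of $\cP^0$. By Step 1 it is enough to treat $\cP^0$. We may assume that $\varphi$ is standard. We may also replace $A$ by $A\otimes_{\F_p}k$, because the quotient of a quasi-projective scheme by a finite group is quasi-projective.

\emph{Step 4: tame lines.} Now $\A_A$ is a product of $[k:\F_p]$ copies of $A\ls u$. For $0\le j<\#k-1$, let $\cL_j$ be the free rank one \'etale $\varphi$-module over $A[y^{\pm1}]$ with basis $e$ and
\[
\varphi(e)=(yu^j,1,\dots,1)\,e .
\]
Let $B$ be a finite local $A$-algebra. A tame character $\Gal_E\to B^\times$ is uniquely the product of an unramified character and a power of a fixed fundamental character of order $\#k-1$. So an object of $\cR_1^{\le0}(B)$ is isomorphic to the specialization of $\cL_j$ at $y\in B^\times$ for exactly one pair $(j,y)$.

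Write $\bV(M\otimes\cL_j^\vee)=\spec C_j$. Scalar multiplication gives $C_j$ a nonnegative grading, with degree zero part $A[y^{\pm1}]$, whose irrelevant ideal defines the zero section. By Lemma \ref{lem:unimodular}, the complement of the zero section classifies the $\varphi$-equivariant embeddings of $\cL_j$ as a subbundle of $M$. The group $\G_m$ acts freely on this complement, with quotient $\Proj C_j$. We obtain a morphism
\[
\coprod_j\Proj C_j\to\cP^0 .
\]
It is bijective on finite points, since a rank one object over $B$ has automorphism group $B^\times$. So it is an isomorphism. Thus $\cP^0$ is projective over $A[y^{\pm1}]$, and quasi-projective over $A$.
\end{proof}

\begin{cor}
\label{cor:noeth}
For every $\cO$-group $H$, the stack $\cX_H$ is a Noetherian formal algebraic stack over $\spf\cO$.
\end{cor}

\begin{proof}
Embed $H$ in $\GL_d$, and combine Theorems \ref{thm:schemes} and \ref{thm:EG}(2).
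\end{proof}

\section{$L$-groups and their parabolic subgroups}

In this section $G$ is a connected reductive group over $F$, split by a finite Galois extension with group $\Delta$, and $\lsup LG=\breve G\rtimes\Delta$. Let $\lsup LP=\breve P\rtimes\Delta$ be a parabolic subgroup, with Levi quotient $\lsup LM$.

The stacks attached to these groups in \cite{Lin} are rigidified. One fixes a point $\std:\spec\Lambda\to\cZ_\Delta$, and for an $\cO$-group $H$ mapping to $\Delta$ one forms
\[
\cZ_H^\std=\cZ_H\times_{\cZ_\Delta,\std}\spec\Lambda .
\]

\begin{cor}
\label{cor:L}
Let $\cZ$ be $\cX$, or $\cR^\varphi$ for any generalized Frobenius $\varphi$.

(1) For every closed embedding $\lsup LG\to\GL_d$, the morphism $\cZ^\std_{\lsup LG}\to\cZ_{\GL_d}$ is affine and of finite presentation.

(2) The morphism $\cZ^\std_{\lsup LP}\to\cZ^\std_{\lsup LG}$ is relatively representable by quasi-projective schemes of finite presentation.

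(3) The morphism $\cX^\std_{\lsup LP}\to\cX^\std_{\lsup LM}$ is relatively representable by algebraic stacks of finite presentation.
\end{cor}

\begin{proof}
By Theorem \ref{thm:depth}, the diagonal of $\cZ_\Delta$ is affine and of finite presentation. Hence so are $\std$ and $\cZ_H^\std\to\cZ_H$. The quotient $\GL_{d,\F}/\lsup LG_\F$ is affine, because the identity component of $\lsup LG_\F$ is reductive \cite{Ric77}. So (1) follows from Theorem \ref{thm:schemes}.

The morphisms in (2) and (3) are base changes of the corresponding morphisms without rigidification. The kernel is trivial in (2) and unipotent in (3). Apply Theorems \ref{thm:schemes} and \ref{thm:X}.
\end{proof}

\appendix

\section{Ramification estimates, after Serre and Wintenberger}
\label{app}

Let $L$ be a local field with uniformizer $\pi$. For an automorphism $\sigma$ of $L$ that is trivial on the residue field, let $i_L(\sigma)$ be the normalized valuation of $\sigma\pi/\pi-1$. Herbrand functions are denoted by $\psi_{L/E}$, as in \cite[IV, \S3]{Se79}.

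\subsection{The Taylor series of a uniformizer}
Let $L/E$ be a finite Galois extension of depth $s_0$, with ramification index $e$ and residue field $k'\subset L$. Let $\nu$ be the valuation with $\nu(u)=1$. Put $i_0=\psi_{L/E}(s_0)$. This is the largest value of $i_L$ on the nontrivial elements of the inertia group, and it is $0$ if there are none.

Since $L/E$ is \'etale, $\theta:L\to L\ps z$ is the unique ring homomorphism that extends $\xi(u)\mapsto\xi(u(1+z))$ and is the identity modulo $z$.

\begin{lem}
\label{lem:uniformizer}
(1) The map $\theta$ fixes $k'$, and
\[
\theta(\pi)=\pi\bigl(1+\alpha\,\omega(z/\beta)\bigr),
\]
where $\alpha,\beta\in\cO_L$ satisfy $\nu(\alpha)=i_0/e$ and $\nu(\beta)=s_0$, and $\omega\in Z+Z^2\cO_L\ps Z$. In particular $\nu(\partial_nx)\ge-s_0n$ for all $x\in\cO_L$.

(2) If $0\le s<s_0$, then $\theta(\pi)\notin L\{s\}$.

(3) The different of $L/E$ has valuation less than $s_0+1$.
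\end{lem}

\begin{proof}
Write $u=\zeta(\pi)$ with $\zeta\in k'\ps X$. Let $I$ be the inertia group, and put $y_\sigma=\sigma\pi/\pi-1$ for $\sigma\in I$. By Weierstrass preparation, $\zeta(X)-u$ is a unit of $k'\ps{u,X}$ times $\prod_{\sigma\in I}(X-\sigma\pi)$. Hence
\[
\Omega(y):=\frac{\zeta(\pi(1+y))}u-1=\epsilon(y)\prod_{\sigma\in I}(y-y_\sigma),\qquad\epsilon\in\cO_L\ps y^\times .
\]
By its uniqueness, $\theta$ is the $k'$-linear substitution $\pi\mapsto\pi(1+\Omega^{-1}(z))$, where $\Omega^{-1}$ is the compositional inverse.

Put $\alpha=\pi^{i_0}$ and $\beta=\alpha\,\Omega'(0)$. By \cite[IV, \S3, Lemma 3]{Se79},
\[
s_0=\frac1e\sum_{\sigma\in I}\min(i_L(\sigma),i_0)=\nu(\alpha)+\sum_{\sigma\ne1}\nu(y_\sigma)=\nu(\beta).
\]
The series
\[
\frac{\Omega(\alpha Y)}\beta=\frac{\epsilon(\alpha Y)}{\epsilon(0)}\;Y\prod_{\sigma\ne1}\Bigl(1-\frac\alpha{y_\sigma}Y\Bigr)
\]
lies in $Y+Y^2\cO_L\ps Y$. Its compositional inverse $\omega$ is therefore integral, which gives the formula in (1). As $\cO_L=k'\ps u[\pi]$, we get $\theta(\cO_L)\subset\cO_L\ps{z/\beta}$, which is the last assertion of (1).

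In (2) we have $s_0>0$, so $\nu(\alpha)>0$. The displayed series then reduces modulo $\pi$ to a polynomial of degree at least $2$. If $\theta(\pi)\in L\{s\}$, the coefficients of $\omega$ tend to $0$, so $\omega$ also reduces to a polynomial. This is impossible, since degrees multiply under composition.

Finally, the different has valuation $\sum_{\sigma\ne1}\nu(\sigma\pi-\pi)=\frac{e-1}e+\sum_{\sigma\ne1}\nu(y_\sigma)<1+s_0$.
\end{proof}

\subsection{Fields of norms}
We use the following results of \cite{Win83} (see \S3.3 there), applied to the arithmetically profinite extension $F_\infty/F$.

\begin{fact}
\label{fact:norms}
(1) The subgroups $\Gamma^t$ are open and have trivial intersection. The Herbrand function $\psi=\psi_{F_\infty/F}$ is an increasing homeomorphism of $[0,\infty)$.

(2) For $t>0$ we have $\Gal_F^t\cap\Gal_E=\Gal_E^{\psi(t)}$.

(3) Let $F'/F$ be a finite Galois extension and let $L$ be the field of norms of $F'F_\infty$. If $t>0$ and $g\in\Gal_F^t$, then $g$ acts trivially on the residue field of $L$, and $i_L(g)\ge\psi_{L/E}(\psi(t))$.
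\end{fact}

\subsection{Depth and elementary length}
The following estimate has no analogue in characteristic $p$. It accounts for the difference between parts (1) and (2) of Theorem \ref{thm:main}.

\begin{lem}
\label{lem:frattini}
Let $F'/F$ be a finite Galois extension with group $\Delta$, and let $t>0$. If $\Delta^t$ has elementary length at most $l$, then $F'/F$ has depth at most $t+l\,pe_F/(p-1)$.
\end{lem}

\begin{proof}
Suppose first that $\Delta^t$ is elementary abelian, with fixed field $F_1$, and let $t'>t+pe_F/(p-1)$. Since $\Gal(F_1/F)^t=1$, the function $\psi_{F_1/F}$ has slope $e(F_1/F)$ on $[t,\infty)$. So
\[
n:=\psi_{F_1/F}(t')>\frac{pe_{F_1}}{p-1}.
\]
By transitivity of Herbrand functions, $\Delta^{t'}=\Gal(F'/F_1)^n$. By local class field theory, this is the image of the units of $F_1$ of level $\lceil n\rceil$. These units are $p$-th powers, so $\Delta^{t'}=1$.

In general, write $\Fr(P)=P^p[P,P]$ for the Frattini subgroup of a finite $p$-group $P$. Applying the first case to $\Delta/\Fr(\Delta^t)$, we get $\Delta^{t'}\subset\Fr(\Delta^t)$ whenever $t'>t+pe_F/(p-1)$. The operation $\Fr$ preserves inclusions, and its $l$-th iterate kills every group of elementary length at most $l$. The lemma follows by iteration.
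\end{proof}

\end{document}
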